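\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal $L^2$ extension with matrix gains]{Optimal $L^2$ extension for singular hermitian vector bundles: arbitrary singularities, matrix gains and simultaneous estimates}
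\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the optimal $L^2$ extension theorem of Guan--Mi--Yuan for singular hermitian vector bundles on weakly pseudoconvex K\"ahler manifolds. The quasi-plurisubharmonic function defining the subvariety may have arbitrary singularities, and the gain may be matrix valued, subject to a condition which is necessary as well as sufficient. As an application, we determine the families of scalar gains for which a single extension satisfies all the optimal estimates, and show that this extension can be chosen linearly. For the decreasing gains, this turns the extension inequality into an identity valid for all data.
\end{abstract}

\maketitle

\section{Introduction}

The $L^2$ extension problem asks for a holomorphic extension $F$ of a section $f$ given on a subvariety $Y$ of a complex manifold $M$, with the best possible bound for the $L^2$ norm of $F$. Usually $Y$ is cut out by the multiplier ideal sheaf of a function $\psi$, and the norm of $F$ carries a factor $c(-\psi)$, called a gain \cite{MV}.

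Ohsawa--Takegoshi \cite{OT} obtained the first uniform bound, and Ohsawa \cite{O5} introduced the measure $dV[\psi]$ on $Y$. Optimal constants are due to B{\l}ocki \cite{Bl} and Guan--Zhou \cite{GZ}. On weakly pseudoconvex K\"ahler manifolds, Demailly \cite{D16} treated functions $\psi$ with neat analytic and log canonical singularities, and Zhou--Zhu \cite{ZZ} found the optimal constant in that setting. Under the same assumptions on $\psi$, Guan--Mi--Yuan \cite[Theorem 1.13]{GMY} proved the optimal theorem for vector bundles with singular metrics.

For line bundles, Zhou--Zhu \cite[Theorem 1.2]{ZZc} allow any singularities of $\psi$. In their theorem both the datum and its norm depend on the singular metric near $Y$, and not just on $Y$. Xu--Zhou \cite{XZ} also allow any singularities, for data given on a sublevel set of $\psi$. Liu--Xu--Zhang \cite{LXZ} work with a weaker notion of positivity, for smooth complete intersections in Stein manifolds along which $\det h\not\equiv+\infty$. In all these results the gain is a scalar function, and the extension depends on it.

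\begin{Question}\label{q}
Does the theorem of Guan--Mi--Yuan hold with no assumption on the singularities of $\psi$? For which families of gains can one extension satisfy all the optimal estimates?
\end{Question}

We answer both parts. The second part is reduced to an extension theorem for $E\otimes\C^N$ with a matrix valued gain.

\subsection{Singular hermitian metrics on vector bundles}

Let $(M,\omega)$ be a connected K\"ahler manifold of dimension $n$, and let $E$ be a holomorphic vector bundle on $M$. A \emph{form} is an $E$-valued $(n,0)$-form unless another degree is specified. Integrals over subsets of $M$ are taken with respect to $\omega^n/n!$. For an $N$-tuple $u$ of forms, a metric $H$ and a hermitian $N\times N$ matrix $A$, we write
$$|u|^2_{AH}=\langle Au,u\rangle_H=\sum_{k,l}A_{kl}\langle u_l,u_k\rangle_{\omega,H}.$$
We keep the notion of positivity used in \cite{GMY}, which goes back to de Cataldo \cite{dC}.

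\begin{Definition}\label{d:nak}
Let $h$ be a measurable hermitian metric on $E$, finite and positive definite almost everywhere, and let $\theta$ be a continuous real $(1,1)$-form. We write $\Theta_h\ge^s_{Nak}\theta$ if, on each relatively compact open set, $h$ is almost everywhere the limit of an increasing sequence of $C^2$ metrics $h_m$ with
$$\sqrt{-1}\Theta_{h_m}\ge_{Nak}(\theta-\lambda_m\omega)\otimes \mathrm{Id}_E,$$
where the $\lambda_m\ge0$ are continuous, uniformly bounded, and tend to $0$ almost everywhere. A metric is \emph{locally lower bounded} if near each point it is a smooth positive multiple of a metric with $\Theta\ge^s_{Nak}0$.
\end{Definition}

By changing the smooth factor, one sees that a locally lower bounded metric is locally a smooth multiple of an increasing limit of $C^2$ Nakano semi-positive metrics. We define it at \emph{every} point by this limit, allowing the value $+\infty$. This does not depend on the choices. Indeed, the limit is determined by its dual, and the squared dual norm of a holomorphic section is a smooth multiple of a plurisubharmonic function, so it is determined by its values almost everywhere.

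\subsection{Optimal $L^2$ extension with arbitrary singularities and matrix gains}

Let $\psi\not\equiv-\infty$ be any quasi-plurisubharmonic function on $M$. Let $Y$ be the complex subspace defined by the multiplier ideal sheaf $\cI(\psi)$ of the weight $e^{-\psi}$. It need not be reduced.

\begin{Definition}\label{d:norm}
Let $h_0$ be a locally lower bounded metric and let $f\in H^0(Y,K_M\otimes E)$. Glue local holomorphic representatives of $f$ by a partition of unity to get a smooth form $\hat f$. Put
$$\|f\|_\psi^2=\sup_g\ \limsup_{t\to+\infty}\frac1t\int_{\{\psi>-t\}}|\hat f|_g^2e^{-\psi},$$
where $g$ runs over the continuous hermitian forms on $E$ with compact support and $0\le g\le h_0$. Let $\cH$ be the space of all $f$ with $\|f\|_\psi<+\infty$.
\end{Definition}

Two choices of $\hat f$ differ by a form in $L^2_{loc}(e^{-\psi})$, so they give the same value. The means concentrate on $Y$, so only the values of $h_0$ on $Y$ matter. Thus $\|f\|_\psi$ is the Ohsawa norm of $f$, with the usual shells $\{-t-1<\psi<-t\}$ averaged over $t$.

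It is convenient to describe a gain $c$ by a second primitive $P$ of $c(t)e^{-t}$.

\begin{Definition}\label{d:gain}
Let $T\in[-\infty,+\infty)$. A \emph{gain of size $N$} is a $C^2$ function $P$ on $(T,+\infty)$, with values in the hermitian $N\times N$ matrices, such that $P,P',P''$ are positive definite and $P'$ is bounded. It is \emph{admissible} if
\begin{equation}\label{e:adm}
P\le P'(P'')^{-1}P'\quad\text{on }(T,+\infty).
\end{equation}
We write $P'(\infty)=\lim_{t\to+\infty}P'(t)$, and $s_P(t)$ for the largest number $s$ with $P(t)\ge sP'(t)$.
\end{Definition}

No commutation is assumed among these matrices. The subscript $ac$ below denotes the absolutely continuous part of a current.

\begin{Theorem}[Main theorem]\label{main}
Let $P$ be an admissible gain of size $N$, and let $(M,\omega)$ be a weakly pseudoconvex K\"ahler manifold. Let $\psi<-T$ be any quasi-plurisubharmonic function on $M$, and let $\varphi$ be a measurable function such that $\varphi+\psi$ is quasi-plurisubharmonic. Let $h$ be a metric on $E$ and $\theta$ a continuous real $(1,1)$-form. Assume that

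$(1)$ $\Theta_h\ge^s_{Nak}\theta$, and $h_0=he^{-\varphi}$ is locally lower bounded;

$(2)$ $\Theta_0:=\theta+(\ddb(\varphi+\psi))_{ac}\ge0$ almost everywhere;

$(3)$ $s_P(-\psi)\,\Theta_0+(\ddb\psi)_{ac}\ge0$ almost everywhere.

Then for every $f\in\cH^N$ there is $F\in H^0(M,K_M\otimes E)^N$ with $F|_Y=f$ and
\begin{equation}\label{e:main}
\int_M\langle P''(-\psi)F,F\rangle_h\,e^{-\varphi-\psi}\le\sum_{k=1}^N\big\|\big(P'(\infty)^{1/2}f\big)_k\big\|_\psi^2 .
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem \ref{main} contains Theorems 1.13 and 1.17 of \cite{GMY}. For $c$ in the class $\mathcal G_{T,\delta}$ of that paper, take $N=1$, $\theta=0$ and
\begin{equation}\label{e:c}
P''(t)=c(t)e^{-t},\qquad P'(T)=\delta^{-1}c(T)e^{-T},\qquad P(T)=\delta^{-2}c(T)e^{-T}.
\end{equation}
The inequality defining $\mathcal G_{T,\delta}$ is $PP''<P'^2$, the function $s$ of \cite{GMY} is $s_P$, and their constant is $P'(\infty)$. The class $\mathcal G_T$ corresponds to $P(T+)=P'(T+)=0$. Proposition \ref{p:compare} shows that their data belong to $\cH$, with $\|f\|^2_\psi$ at most their integral over $Y_{\rm reg}$.

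The proof in \cite{GMY} resolves the singularities of $\psi$ and integrates $h(\det h)^\beta$ over $Y$. Ours does neither, and it needs no change when $\det h\equiv+\infty$ on $Y$.
\end{Remark}

\begin{Remark}
The second half of $(1)$ cannot be weakened to lower semicontinuity of $h_0$. On the unit ball of $\C^2$ take $h=1$, $\psi=2\log|z|^2$, $\varphi+\psi=2\log(|z_1|^2+\frac12|z_2|^2)$ and $\varphi(0)=0$. With $c=1$ and $T=0$, circular symmetry would turn \eqref{e:main} into $\int e^{-\varphi}\le\int1$, which is false.
\end{Remark}

Condition \eqref{e:adm} describes the whole range of validity of the optimal estimate.

\begin{Theorem}\label{sharp}
Let $P$ be a gain with $P(T+)=P'(T+)=0$ which is not admissible. Let $M=\{z\in\C:\log|z|^2<-T\}$, $\psi=\log|z|^2$, $\varphi=0$ and $\theta=0$. Then there are a continuous metric $h$ on $M\times\C^2$ satisfying $(1)$, and $f\in\cH^N$, such that no extension of $f$ satisfies \eqref{e:main}.
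\end{Theorem}

\subsection{Applications}

\subsubsection{One extension for many gains}

Call a nonempty family $\cF$ of gains of size $1$ \emph{compatible} if for each $t>T$ there is a real number $\sigma(t)$ such that
\begin{equation}\label{e:comp}
P(t)-2\sigma(t)P'(t)+\sigma(t)^2P''(t)\le0\qquad\text{for all }P\in\cF.
\end{equation}
A family with one member is compatible exactly when that member is admissible.

\begin{Theorem}\label{simul}
$(a)$ Let $\cF$ be compatible, and let the hypotheses of Theorem \ref{main} hold for each $P\in\cF$. Then there is a linear map $\cT:\cH\to H^0(M,K_M\otimes E)$ with $(\cT f)|_Y=f$ and
\begin{equation}\label{e:simul}
\int_MP''(-\psi)|\cT f|_h^2e^{-\varphi-\psi}\le P'(\infty)\|f\|_\psi^2\qquad\text{for all }f\in\cH,\ P\in\cF .
\end{equation}

$(b)$ Suppose that $P(T+)=P'(T+)=0$ for all $P\in\cF$ and that $\cF$ is not compatible. Then there are $P_1,P_2\in\cF$, and data as in Theorem \ref{sharp}, such that no extension of $f$ satisfies the estimate in \eqref{e:simul} for both $P_1$ and $P_2$.

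$(c)$ For each $R\ge1$ there are two admissible gains, and data as in Theorem \ref{sharp}, such that no extension satisfies both estimates even after their right sides are multiplied by $R$.
\end{Theorem}

So one extension cannot serve the whole class of Guan--Zhou, even up to a universal constant. As another example, take $T=-\infty$ and the gains $c(t)=(1+e^{-t})^{-1-\epsilon}$ of \cite[Corollary 1.20]{GMY}. As $t\to-\infty$, the polynomial $(P-2\sigma P'+\sigma^2P'')/P$ tends to $(1-\epsilon\sigma)^2$. Hence no two values of $\epsilon$ are compatible. Our counterexamples have rank two, and we make no claim of necessity for line bundles.

\subsubsection{The extension inequality as an identity}

The gains with $c(t)e^{-t}$ decreasing form a compatible family. This gives an estimate for the critical weight $e^{-\psi}$, which is not integrable along $Y$.

\begin{Corollary}\label{identity}
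Let $T\in\mathbb R$, $\delta\in(0,+\infty]$ and $x(t)=t-T+\delta^{-1}$. Let $M,\psi,\varphi,h,\theta$ be as in Theorem \ref{main}, with $s_P$ in $(3)$ replaced by $s_0=(x^2+\delta^{-2})/(2x)$. Then for every $f\in H^0(Y,K_M\otimes E)$,
\begin{equation}\label{e:id}
\inf_{F|_Y=f}\ \sup_{t>T}\ \frac1{x(t)}\int_{\{\psi>-t\}}|F|_h^2e^{-\varphi-\psi}=\|f\|_\psi^2 ,
\end{equation}
where $F$ runs over the holomorphic extensions and $\inf\emptyset=+\infty$. On $\cH$ the infimum is attained by a linear extension operator. This operator satisfies \eqref{e:simul} for all the gains \eqref{e:c} with $c$ continuous on $[T,+\infty)$ and $c(t)e^{-t}$ decreasing.
\end{Corollary}

Since $s_0\ge\delta^{-1}$, the modified condition $(3)$ follows from $(2)$ and $\Theta_0+\delta(\ddb\psi)_{ac}\ge0$. If $\psi$ is plurisubharmonic, it follows from $(2)$ with $\delta=+\infty$.

The constants in \cite{GZ,ZZ,GMY} are optimal in the sense that they cannot be lowered for certain special data. In contrast, \eqref{e:id} is an equality for all data. Kim--Wang \cite{KW} showed that the Ohsawa norm is often infinite for non-analytic $\psi$; by \eqref{e:id}, $\|f\|_\psi$ is finite exactly when an extension with this growth exists. We note that for plurisubharmonic $\psi$ with neat analytic and log canonical singularities, and $\delta=+\infty$, the upper bound can also be obtained from \cite[Theorem 1.17]{GMY} and the concavity of minimal $L^2$ integrals \cite{Guan,GMY5}, by taking $c(t)=e^{(1-\epsilon)t}$ and letting $\epsilon\to0$.

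\subsubsection{K\"ahler families}

For an $E$-valued form $u$ of top degree $(d,0)$, let $\{u,u\}_h$ be the volume form $\sqrt{-1}^{\,d^2}u\wedge\bar u$ contracted with $h$.

\begin{Corollary}\label{family}
Let $M$ be a weakly pseudoconvex K\"ahler manifold, and let $q$ be a holomorphic map from $M$ to the unit ball of $\C^m$ with $0$ as a regular value. Put $Y=q^{-1}(0)$ and assume $\Theta_h\ge^s_{Nak}0$. Then each $u\in H^0(Y,K_Y\otimes E)$ with $\int_Y\{u,u\}_h<+\infty$ has a holomorphic extension $F$, linear in $u$, such that $F|_Y=u\wedge dq_1\wedge\dots\wedge dq_m$ and
$$\int_{\{|q|>r\}}\frac{\{F,F\}_h}{|q|^{2m}}\le\frac{(2\pi)^m}{m!}\,\log\frac1{r^{2m}}\int_Y\{u,u\}_h\qquad\text{for all }0<r<1.$$
\end{Corollary}

Integration against $d(r^{2m})$ recovers the optimal constant $(2\pi)^m/m!$ of \cite[Corollary 1.24]{GMY}.

\section{Preparations}

For a metric $H$, let $\cE(H)$ be the sheaf of holomorphic forms which are locally square integrable for $H$.

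\subsection{Known results and two elementary lemmas}

\begin{Lemma}[{\cite[Th\'eor\`eme 9.1]{D82}}]\label{l:reg}
Let $u$ be quasi-plurisubharmonic on a K\"ahler manifold. On each relatively compact open set, $u$ is the limit of a decreasing sequence of smooth functions $u_m$ with $\ddb u_m\ge\gamma_m$. Here the $\gamma_m$ are continuous $(1,1)$-forms, bounded below uniformly in $m$, which converge to $(\ddb u)_{ac}$ almost everywhere.
\end{Lemma}

The next statement is the Bochner--Kodaira--Nakano inequality on a pseudoconvex domain, combined with H\"ormander's density lemma \cite{H}.

\begin{Lemma}\label{l:bkn}
Let $\Omega$ be a relatively compact open subset of a K\"ahler manifold whose boundary is empty, or smooth and weakly pseudoconvex. Consider a holomorphic vector bundle with a $C^2$ metric near $\overline\Omega$ and curvature $\Theta$. Each $\db$-closed $(n,1)$-form $\alpha$ in the domain of $\db^*$ satisfies
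$$\int_\Omega|\db^*\alpha|^2\ge\int_\Omega\langle[\sqrt{-1}\Theta,\Lambda_\omega]\alpha,\alpha\rangle .$$
\end{Lemma}

\begin{Lemma}\label{l:sheaf}
$(a)$ {\rm(Cartan; see \cite{GR})} If holomorphic sections converge uniformly near a point and their germs there lie in a fixed submodule of the stalk, then so does the germ of the limit.

$(b)$ {\rm(Strong openness; \cite{GMY5}, \cite[Theorem 2.6]{GMY}, see also \cite{GZs,LXYZ})} If $\Theta_{h'}\ge^s_{Nak}0$ and $\psi$ is plurisubharmonic near a point $o$, then $\cE(h'e^{-\psi})_o=\bigcup_{p>1}\cE(h'e^{-p\psi})_o$.
\end{Lemma}

A gain may decay arbitrarily fast, and the poles of $\psi$ may be dense. The following lemma still provides normal families.

\begin{Lemma}\label{l:normal}
Let $\psi$ be quasi-plurisubharmonic on a ball $B\subset\C^n$ and let $B'\Subset B$. There are constants $t_0$ and $C_0$ such that $\sup_{B'}|F|^2\le C_0\int_{B\cap\{\psi>-t_0\}}|F|^2$ for all $F\in\mathcal O(B)$.
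\end{Lemma}

\begin{proof}
Shrinking $B$ and adding a smooth function, we may assume that $\psi$ is negative, plurisubharmonic and integrable on $B$. Choose $r>0$ with $B(x,4r)\subset B$ for all $x\in B'$.

A negative subharmonic function $u$ on the disc $\{|\lambda|<4r\}$ satisfies
$$\int_r^{2r}\sup_{|\lambda|=\varrho}|u|\,d\varrho\le C_r\int_{\{r<|\lambda|<2r\}}|u| .$$
To see this, write $u$ as the Green potential of its Riesz measure on $\{|\lambda|<3r\}$ plus a nonpositive function harmonic on that disc. Harnack's inequality handles the second term. For the first, note that for $|\lambda|<2r$ and $|b|<3r$ the absolute value of the Green function lies between a positive constant and $C+\big|\log||\lambda|-|b||\big|$.

Integrating over the complex lines through $x$, we find that
$$\int_{\{r<|\zeta|<2r\}}\sup_\vartheta|\psi(x+e^{\sqrt{-1}\vartheta}\zeta)|$$
is bounded uniformly in $x\in B'$. So for large $t_0$ the set $S_x$ of those $\zeta$ for which the supremum is less than $t_0$ fills at least half of the shell. This set is a union of circles. Hence $|F(x)|^2\operatorname{vol}(S_x)\le\int_{x+S_x}|F|^2$.
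\end{proof}

\begin{Remark}\label{r:limit}
We will often use Lemma \ref{l:normal} as follows. Suppose that a sequence of holomorphic forms is bounded in $L^2(S\cap\{\psi>-t\})$ for each compact set $S$ and each $t$. Then a subsequence converges locally uniformly. Congruences modulo $\cI(\psi)$ or $\cE(H)$ pass to the limit by Lemma \ref{l:sheaf}(a), and upper bounds for integrals pass to the limit by Fatou's lemma.
\end{Remark}

\begin{Lemma}\label{l:logconc}
Let $w>0$ be log-concave and integrable on $(0,+\infty)$. The gain with $P''=w$ and $P(0+)=P'(0+)=0$ satisfies $PP''<P'^2$.
\end{Lemma}

\begin{proof}
The function $P'(t)/w(t)=\int_0^tw(t-y)w(t)^{-1}dy$ is strictly increasing. Therefore $P(t)=\int_0^tP'<\frac{P'(t)}{w(t)}\int_0^tw$.
\end{proof}

\subsection{Solving the $\db$-equation with a matrix gain}

Let $P$ be a gain and $s=s_P$. The function $s$ is the minimum of the ratios $\langle P\zeta,\zeta\rangle/\langle P'\zeta,\zeta\rangle$, each of which has derivative at most $1$. So $t-s(t)$ is nondecreasing. Also $s(t)/t\to1$, because $P(t)/t\to P'(\infty)$. For large $L$ put
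$$a=a(L)=\max\{\sqrt L,\ L-s(L)\}.$$
Then $a\to+\infty$ and $a=o(L)$ as $L\to+\infty$.

For $N=1$, the auxiliary functions in the next proof are those of Guan--Zhou \cite{GZ}. The error term is handled as in \cite{D82,D16,GMY}, and the two weights are regularized and restored before any other limit is taken, as in \cite{ZZc}.

\begin{Lemma}\label{l:dbar}
Let $P,\psi,\varphi,h,\theta$ be as in Theorem \ref{main}, on any K\"ahler manifold $M$. Put $H=he^{-\varphi-\psi}$ and $C=P'(\infty)$. Let $\Omega$ be as in Lemma \ref{l:bkn}, let $\epsilon>0$, and let $L$ satisfy $T<a<L/2$. Let $\tilde f$ be an $N$-tuple of forms in $L^2(\Omega)$ with $\db\tilde f\in L^2(\Omega,H)$ and
$$A:=\frac1{L-2a}\int_{\Omega\cap\{\psi>-L\}}|\tilde f|^2_{CH}+\frac1\epsilon\int_{\Omega\cap\{\psi<-a\}}|\db\tilde f|^2_{CH}<+\infty .$$
Then there is $F$ with $F-\tilde f\in L^2(\Omega,H)$ and
$$\int_{\Omega\cap\{\psi\ge-a\}}|F|^2_{P''(-\psi)H}\le A,\qquad\int_\Omega|\db F|^2_{P'(\min\{-\psi,a\})H}\le\epsilon A .$$
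If $\tilde f$ is holomorphic, this also holds with $\epsilon=0$ and the second term of $A$ omitted.
\end{Lemma}

\begin{proof}
\textbf{Step 1: truncation of the gain.}
Choose a continuous function $\rho$ supported in $[a,L]$, with $\int\rho=1$ and $0\le\rho\le(L-2a)^{-1}$. Define $v$ by $v''=-\rho$ and $v(t)=t$ for $t\le a$. Put
$$\kappa=P\circ v,\qquad G=P'\circ v,\qquad W=P''\circ v.$$
These positive definite matrices are constant for $t\ge L$, and
\begin{equation}\label{e:rel}
\kappa'=v'G,\quad G'=v'W,\quad\kappa''=v'^2W-\rho G,\quad\kappa\le GW^{-1}G,\quad G\le C.
\end{equation}
For $a\le t\le L$ we have $s(t)\ge t-a$, so
$$t-v(t)\le(t-a)(1-v'(t))\le s(t)(1-v'(t)).$$
Hence $s(v(t))\ge s(t)-(t-v(t))\ge s(t)v'(t)$. The inequality $s(v)\ge sv'$ is obvious for $t\le a$ and for $t\ge L$. Thus
\begin{equation}\label{e:ks}
\kappa\ge s\kappa'\ge0\quad\text{on }(T,+\infty).
\end{equation}

\textbf{Step 2: regularization.}
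Near $\overline\Omega$, take $h_m,\lambda_m$ from Definition \ref{d:nak}. Lemma \ref{l:reg} gives smooth functions $\Phi_m\downarrow\varphi+\psi$ and $\psi_m\downarrow\psi$, with lower bounds $\gamma_m$ and $\tilde\gamma_m$ for their complex Hessians. We may assume $\psi_1<-T$ on $\overline\Omega$. The metrics $H_m=h_me^{-\Phi_m}$ increase to $H$ almost everywhere. In this step and the next, functions of $t$ are evaluated at $-\psi_m$.

Each $H_m$ is bounded on $\overline\Omega$. By dominated convergence we can therefore replace $(\psi_m)$ by a subsequence, keeping $(H_m)$ fixed, so that
$$A_m:=\int_\Omega\rho|\tilde f|^2_{GH_m}+\frac1\epsilon\int_\Omega(1-v')^2|\db\tilde f|^2_{GH_m}\le A+\frac1m .$$
Consider the hermitian forms
$$Q_m=\kappa\otimes(\theta-\lambda_m\omega+\gamma_m)+\kappa'\otimes\tilde\gamma_m$$
on $\C^N\otimes T_M$. They are bounded below uniformly in $m$. They converge almost everywhere to $\kappa(-\psi)\otimes\Theta_0+\kappa'(-\psi)\otimes(\ddb\psi)_{ac}$, which is semi-positive by \eqref{e:ks}, $(2)$ and $(3)$. Hence $Q_m\ge-\ell_mG\otimes\omega$, where the functions $\ell_m\ge0$ are uniformly bounded and tend to $0$ almost everywhere.

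\textbf{Step 3: the estimate for smooth data.}
In this step all inner products refer to $H_m$. Let $\alpha$ be a $\db$-closed $(n,1)$-form with values in $E\otimes\C^N$ which lies in the domain of $\db^*$. This domain is stable under multiplication by matrices of class $C^1(\overline\Omega)$. Put $D=\db^*\alpha$, and let $p$ be the image of $\alpha$ under the pointwise adjoint of $u\mapsto\db\psi_m\wedge u$. Then
$$\db^*(\kappa\alpha)=\kappa D+\kappa'p,\qquad S\alpha:=\db^*(G\alpha)=GD+v'Wp .$$
The metric $\kappa$ on the trivial bundle $\C^N$ has curvature given by
$$\kappa\Theta_\kappa=\kappa'\,\partial\db\psi_m+(\kappa'\kappa^{-1}\kappa'-\kappa'')\,\partial\psi_m\wedge\db\psi_m .$$
Apply Lemma \ref{l:bkn} to the metric $\kappa H_m$, for which the adjoint of $\db$ sends $\alpha$ to $D+\kappa^{-1}\kappa'p$. The terms containing $\kappa'\kappa^{-1}\kappa'$ cancel, and we get
$$\int_\Omega\Big(\langle\kappa D,D\rangle+2\re\langle\kappa'p,D\rangle+\langle\kappa''p,p\rangle\Big)\ge-\int_\Omega\ell_m\langle G\alpha,\alpha\rangle .$$
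By \eqref{e:rel},
\begin{align*}
\langle W^{-1}S\alpha,S\alpha\rangle&=\langle GW^{-1}GD,D\rangle+2v'\re\langle Gp,D\rangle+v'^2\langle Wp,p\rangle\\
&\ge\langle\kappa D,D\rangle+2\re\langle\kappa'p,D\rangle+\langle\kappa''p,p\rangle+\rho\langle Gp,p\rangle .
\end{align*}
It follows that
$$\int_\Omega\rho\langle Gp,p\rangle\le\int_\Omega\langle W^{-1}S\alpha,S\alpha\rangle+\int_\Omega\ell_m\langle G\alpha,\alpha\rangle .$$
Let $b_m=\db((1-v')\tilde f)=-\rho\,\db\psi_m\wedge\tilde f+(1-v')\db\tilde f$. The Cauchy--Schwarz inequality gives
$$\Big|\int_\Omega\langle Gb_m,\alpha\rangle\Big|^2\le A_m\int_\Omega\Big(\langle W^{-1}S\alpha,S\alpha\rangle+(\epsilon+\ell_m)\langle G\alpha,\alpha\rangle\Big).$$
Let $\Pi_m$ be the orthogonal projection onto $\ker\db$ in $L^2(\Omega,GH_m)$. The operator $S$ vanishes on $\ker\Pi_m$. So the Hahn--Banach theorem yields $u_m$ and $\tau_m$ with
$$b_m-\db u_m=e_m:=\Pi_m\big(\sqrt{\epsilon+\ell_m}\,\tau_m\big),\qquad\int_\Omega|u_m|^2_{WH_m}+\int_\Omega|\tau_m|^2_{GH_m}\le A_m .$$

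\textbf{Step 4: the limit $m\to+\infty$.}
The matrices $G(-\psi_m)$ and $W(-\psi_m)$ and their inverses are uniformly bounded and converge pointwise. After passing to a subsequence, $u_m\to u$ and $e_m\to e$ weakly in $L^2(\Omega)$. Use weak lower semicontinuity for a fixed metric $H_{m_0}\le H_m$, and then let $m_0\to+\infty$. This gives $\int_\Omega|u|^2_{W(-\psi)H}\le A$ and $e\in L^2(\Omega,H)$.

Write $(\cdot,\cdot)_m$ for the inner product of $L^2(\Omega,G(-\psi_m)H_m)$ and $\|\cdot\|$ for the norm of $L^2(\Omega,G(-\psi)H)$. Since $e$ is $\db$-closed, dominated convergence gives
$$|(e_m,e)_m|^2=|(\tau_m,\sqrt{\epsilon+\ell_m}\,e)_m|^2\le\epsilon A\|e\|^2+o(1).$$
On the other hand $(e_m,e)_m\to\|e\|^2$. Indeed, on the set $\{H\le RH_1\}$ the integrals converge by weak convergence. On its complement they are bounded by a constant times the norm of $e$ on that complement, which tends to $0$ as $R\to+\infty$. Hence $\|e\|^2\le\epsilon A$.

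Put $F=(1-v'(-\psi))\tilde f-u$. Then $\db F=e$, and $F=-u$ on $\{\psi\ge-a\}$. Also $F-\tilde f=-v'(-\psi)\tilde f-u$ lies in $L^2(\Omega,H)$, since $v'(-\psi)=0$ on $\{\psi\le-L\}$. Finally $G(t)\ge P'(\min\{t,a\})$. If $\db\tilde f=0$, the same argument works with $\epsilon=0$.
\end{proof}

\subsection{Local extensions with the exact limit measure}

Lemma \ref{l:dbar} involves the singular metric near $Y$, while $\|f\|_\psi$ only involves its values on $Y$. An arbitrary representative of $f$ need not even be square integrable for $h_0$. We construct local representatives with the least possible limit measure, and show that minimality forces them to agree modulo $\cE(H)$.

For rational $b>0$ and rational $\eta\in(0,1)$, put
$$w_{b,\eta}(t)=\frac{\eta}{\pi\cosh\eta(t-b)} .$$
This function is log-concave and has integral $1$ over $\mathbb R$.

\begin{Lemma}\label{l:gap}
Let $\psi<0$ be plurisubharmonic on a ball $B$, let $\Theta_{h'}\ge^s_{Nak}0$ on $B$, and put $H=h'e^{-\psi}$. Let $F$ and $F_{b,\eta}$ be holomorphic forms on $B$, all congruent modulo $\cE(H)$, such that $\int_Bw_{b,\eta}(-\psi)|F_{b,\eta}|^2_H\le A$ for all $b,\eta$. Then for each $B'\Subset B$,
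$$\limsup_{t\to+\infty}\frac1t\int_{B'\cap\{\psi>-t\}}|F|_H^2\le A .$$
\end{Lemma}

\begin{proof}
By Lemma \ref{l:sheaf}(a), $H^0(B,\cE(H))$ is a Fr\'echet space for locally uniform convergence. The sets $\{d:\int_{B'}|d|_H^2e^{-\psi/k}\le k\}$, $k\in\mathbb N$, are closed, convex and balanced. They cover the space by Lemma \ref{l:sheaf}(b). By Baire's theorem one of them is a neighborhood of $0$. So there are a rational $\eta\in(0,1)$, a set $B''\Subset B$ and a constant $C_1$ with
\begin{equation}\label{e:baire}
\int_{B'}|d|_H^2e^{-2\eta\psi}\le C_1\sup_{B''}|d|^2\qquad\text{for all }d\in H^0(B,\cE(H)).
\end{equation}
Fix this $\eta$ and drop it from the notation.

For $t>0$ we have $w_b(t)e^t\ge\frac\eta\pi e^{-\eta b}$. Hence $\sup_{B''}|F_b-F|^2\le C_2e^{\eta b}$. For $t>b/2$ we have $w_b(t)\le e^{\eta(t-b)}\le e^{2\eta t}e^{-3\eta b/2}$. So \eqref{e:baire} gives
$$\int_{B'\cap\{\psi<-b/2\}}w_b(-\psi)|F_b-F|^2_H\le C_1C_2e^{-\eta b/2}.$$
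Thus for each $A'>A$ there is $b_0>0$ such that
$$\int_{B'\cap\{\psi<-b/2\}}w_b(-\psi)|F|_H^2\le A'$$
for all rational $b\ge b_0$. By Fatou's lemma this holds for all real $b\ge b_0$.

Fix $R>0$ and integrate over $b\in[b_0,t+R]$. At a point with $b_0+R<-\psi<t$, every $b$ with $|b+\psi|<R$ contributes. Therefore
$$\int_{-R}^R\frac{\eta\,dy}{\pi\cosh\eta y}\cdot\int_{B'\cap\{b_0+R<-\psi<t\}}|F|_H^2\le A'(t+R).$$
The integral of $|F|_H^2$ over $B'\cap\{-\psi\le b_0+R\}$ is finite, because this is true of $F_1$ and of $F-F_1$. Divide by $t$, and let $t\to+\infty$, $R\to+\infty$ and $A'\to A$ in turn.
\end{proof}

Now let $\psi$ be quasi-plurisubharmonic on $M$, let $h_0$ be locally lower bounded, and put $H=h_0e^{-\psi}$. Note that $\cE(H)\subset\cI(\psi)\cdot\mathcal O(K_M\otimes E)$. For a form $u$ define the measure
$$\mu_t(u)=t^{-1}\,\mathbf 1_{\{\psi>-t\}}|u|^2_H\,\omega^n/n! .$$
Weak convergence of measures is tested on continuous functions with compact support.

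\begin{Proposition}\label{p:lift}
For each $f\in\cH$ there is a smooth form $\tilde f$ on $M$ with the following properties.

$(a)$ Near each point, $\tilde f$ differs from a holomorphic representative of $f$ by a form in $L^2(H)$. Moreover $\db\tilde f\in L^2_{loc}(H)$.

$(b)$ As $t\to+\infty$, $\mu_t(\tilde f)$ converges weakly to a measure of total mass $\|f\|_\psi^2$.

Furthermore, $\|\cdot\|_\psi$ satisfies the parallelogram law on $\cH$.
\end{Proposition}

\begin{proof}
\emph{Step 1. A lower bound.}
The matrix valued measures $t^{-1}\mathbf 1_{\{\psi>-t\}}e^{-\psi}\hat f\otimes\overline{\hat f}$ are locally bounded as $t\to+\infty$. Call a sequence $J$ of values $t\to+\infty$ \emph{good} if they converge weakly along $J$. Every sequence tending to $+\infty$ has a good subsequence.

Write the limit as $\Gamma\,d\nu$, where $\nu$ is a positive measure and $\Gamma$ is a semi-positive matrix. Put $\mu_J=\tr(h_0\Gamma)\,d\nu$. Locally $h_0$ is an increasing limit of continuous metrics. By monotone convergence and a partition of unity,
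\begin{equation}\label{e:sup}
\|f\|^2_\psi=\sup_{J\text{ good}}\mu_J(M).
\end{equation}
For the same reason, each local holomorphic representative $F$ of $f$ satisfies
\begin{equation}\label{e:lower}
\liminf_{t\in J}\int\xi\,d\mu_t(F)\ge\int\xi\,d\mu_J
\end{equation}
for all continuous $\xi\ge0$ with compact support in the domain of $F$.

\emph{Step 2. Representatives depending on the level.}
Each point has a coordinate neighborhood $U$ with bounded smooth functions $u$ and $\chi>0$ such that $\psi'=\psi+u$ is negative and plurisubharmonic, and $h'=\chi e^uh_0$ is the increasing limit of $C^2$ Nakano semi-positive metrics $h'_m$. Then $h'e^{-\psi'}=\chi H$. Fix a good sequence $J$ and a ball $B\Subset U$, and put $A=\int_{\overline B}\chi\,d\mu_J$. We may assume that $f$ has a holomorphic representative $f_U$ on $U$.

Fix $j,m\in\mathbb N$ and put $w(t)=\min\{1,e^{j-t}\}$, so that $\int_0^\infty w=j+1$. Apply Lemma \ref{l:dbar} on $B$ to $f_U$, with the data $(h,\varphi,\psi,\theta)=(h'_m,0,\psi',0)$, the gain of Lemma \ref{l:logconc}, $\epsilon=0$, and $L=t-\sup|u|$ for $t\in J$. Since $\{\psi'>-L\}\subset\{\psi>-t\}$, the bound in that lemma is at most $(j+1)A+o(1)$. Let $t\to+\infty$ and then $m\to+\infty$, using Remark \ref{r:limit}. We obtain a holomorphic representative $f_j$ of $f$ on $B$ with $\int_Bw(-\psi')|f_j|^2_{\chi H}\le(j+1)A$. In particular $f_j\in L^2(B)$ and
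$$\int_{B\cap\{\psi'>-j\}}|f_j|^2_{\chi H}\le(j+1)A .$$

\emph{Step 3. One representative for all levels.}
Apply Lemma \ref{l:dbar} on $B$ to $f_j$, now with the data $(h',0,\psi',0)$, the gain $P''=w_{b,\eta}$, $\epsilon=0$ and $L=j$ large. We get holomorphic forms $F_{b,\eta,j}$, congruent to $f_j$ modulo $\cE(H)$, with
$$\int_{B\cap\{\psi'\ge-a(j)\}}w_{b,\eta}(-\psi')|F_{b,\eta,j}|^2_{\chi H}\le\frac{j+1}{j-2a(j)}A .$$
Let $j\to+\infty$ along a diagonal subsequence for the countably many pairs $(b,\eta)$. By Remark \ref{r:limit}, the limits $F_{b,\eta}$ represent $f$, are congruent to one another modulo $\cE(H)$, and satisfy the hypothesis of Lemma \ref{l:gap} for $\psi'$ and $h'$. Let $F_B$ be one of them. As $\psi'-\psi$ is bounded, that lemma gives
\begin{equation}\label{e:upper}
\limsup_{t\to+\infty}\int_{B'}\chi\,d\mu_t(F_B)\le\int_{\overline B}\chi\,d\mu_J\qquad\text{for all }B'\Subset B .
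\end{equation}

If $J'$ is another good sequence, \eqref{e:lower} and \eqref{e:upper} give $\int_B\chi\,d\mu_{J'}\le\int_{\overline B}\chi\,d\mu_J$. By exhaustion and symmetry, $\chi\mu_J$ and $\chi\mu_{J'}$ agree on all balls $B\Subset U$, and so they are equal. Thus $\mu=\mu_J$ does not depend on $J$, and $\mu(M)=\|f\|^2_\psi$ by \eqref{e:sup}. Taking one sequence which is good for $f$, $f'$ and $f\pm f'$, we get the parallelogram law.

Suppose that $\mu(\partial B)=0$, which for a given center excludes only countably many radii. Any weak limit $\mu'$ of $\mu_t(F_B)$ on $B$ satisfies $\mu'\ge\mu$ by \eqref{e:lower}, and $\int_B\chi\,d\mu'\le\int_B\chi\,d\mu$ by \eqref{e:upper}. Hence $\mu_t(F_B)\to\mu$ on $B$.

\emph{Step 4. Uniqueness and gluing.}
Let $F$ and $F'$ be holomorphic representatives of $f$ on an open set, with $\mu_t(F)\to\mu$ and $\mu_t(F')\to\mu$. Put $d=F-F'$. Then
$$\mu_t(d)=2\mu_t(F)+2\mu_t(F')-4\mu_t\big(\tfrac12(F+F')\big).$$
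Since $\frac12(F+F')$ also represents $f$, \eqref{e:lower} shows that $\mu_t(d)\to0$.

On a small ball, apply Lemma \ref{l:dbar} to $d$ with the data $(h',0,\psi',0)$, $P''=e^{-t}$ and $\epsilon=0$. We get holomorphic forms $d_L$, congruent to $d$ modulo $\cE(H)$, and the bound in that lemma tends to $0$ as $L\to+\infty$. By Lemma \ref{l:normal}, $d_L\to0$ locally uniformly. So $d$ is a section of $\cE(H)$, by Lemma \ref{l:sheaf}(a).

Cover $M$ by a locally finite family of balls $B_i$ as in Step 3, with $\mu(\partial B_i)=0$. Let $(\xi_i)$ be a subordinate partition of unity and put $\tilde f=\sum_i\xi_iF_{B_i}$. On $B_k$, the forms
$$\tilde f-F_{B_k}=\sum_i\xi_i(F_{B_i}-F_{B_k}),\qquad\db\tilde f=\sum_i\db\xi_i\wedge(F_{B_i}-F_{B_k})$$
lie in $L^2_{loc}(H)$. This proves (a), and it also shows that $\mu_t(\tilde f)\to\mu$.
\end{proof}

We finally compare $\|f\|_\psi$ with the integral used in \cite{D16,ZZ,GMY}.

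\begin{Proposition}\label{p:compare}
Let $\psi$ have neat analytic singularities, log canonical along $Y$, and put $Y^0=Y_{\rm reg}$. Let $f\in H^0(Y^0,K_M\otimes E)$ satisfy $I:=\int_{Y^0}|f|^2_{h_0}dV[\psi]<+\infty$. Then $f$ extends to a section on $Y$, and $\|f\|_\psi^2\le I$.
\end{Proposition}

\begin{proof}
In this situation $Y$ is reduced, and $dV[\psi+u]=e^{-u}dV[\psi]$ for smooth $u$; see \cite{D16}. Let $g$ be a smooth metric on $E$. Choose $U,u,\chi,\psi'$ as in Step 2 above, so that $\chi e^ug$ is Nakano semi-positive.

On a ball $B\Subset U$ we use the optimal extension theorem for smooth Nakano semi-positive metrics and negative plurisubharmonic $\psi'$ (\cite[Theorem 1.1]{ZZ}; this is the smooth case of \cite[Theorem 1.17]{GMY}). By Lemma \ref{l:logconc} it applies to $c(t)=e^tw_{b,\eta}(t)$. It gives holomorphic forms $F_{b,\eta}$, equal to $f$ on $Y^0\cap B$, with
$$\int_Bw_{b,\eta}(-\psi')\,\chi|F_{b,\eta}|^2_ge^{-\psi}\le\int_{Y^0\cap B}\chi|f|_g^2\,dV[\psi].$$
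As $Y$ is reduced, these forms are congruent modulo $\cI(\psi)$, and they define a section on $Y$.

By Lemma \ref{l:gap}, the measures $t^{-1}\mathbf 1_{\{\psi>-t\}}|\hat f|_g^2e^{-\psi}$ are locally bounded, and each weak limit $\nu$ satisfies $\int_B\chi\,d\nu\le\int_{Y^0\cap B}\chi|f|^2_gdV[\psi]$ for all such $B$. The Vitali covering theorem gives $\nu\le|f|_g^2dV[\psi]$. By uniform approximation the same holds for continuous semi-positive $g$ with compact support. Now take $g\le h_0$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: approximate extensions.}
Put $C=P'(\infty)$. Replacing $P$ by $C^{-1/2}PC^{-1/2}$ changes neither \eqref{e:adm} nor $s_P$. Replacing $f$ and $F$ by $C^{1/2}f$ and $C^{1/2}F$ as well, we may assume that $C$ is the identity. Put $A_0=\sum_k\|f_k\|_\psi^2$, and let $\tilde f$ be the $N$-tuple obtained by applying Proposition \ref{p:lift} to each $f_k$.

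Exhaust $M$ by regular sublevel sets $\Omega_j$ of a smooth plurisubharmonic exhaustion function. Apply Lemma \ref{l:dbar} on $\Omega_j$ with $\epsilon=1/j$. As $L\to+\infty$, the first term of $A$ has upper limit at most $A_0$ by Proposition \ref{p:lift}(b). The second term tends to $0$ by Proposition \ref{p:lift}(a) and dominated convergence. So we obtain $a_j\to+\infty$ and $F_j$ with $F_j-\tilde f\in L^2(\Omega_j,H)$ and
\begin{equation}\label{e:Fj}
\int_{\Omega_j\cap\{\psi\ge-a_j\}}|F_j|^2_{P''(-\psi)H}\le A_0+\frac1j,\qquad\db F_j\to0\ \text{ in }L^2_{loc}(H).
\end{equation}

\textbf{Step 2: passage to the limit.}
Let $B$ be a small coordinate ball. Up to a smooth factor, $H$ is an increasing limit on $B$ of $C^2$ metrics with Nakano curvature at least $\omega\otimes\mathrm{Id}_E$. H\"ormander's theorem for these metrics (see \cite{D82}) and a weak limit give $y_j$ with $\db y_j=\db F_j$ on $B$ and $\int_B|y_j|_H^2\to0$.

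The forms $F_j-y_j$ are holomorphic and congruent to one another modulo $\cE(H)$. By \eqref{e:Fj}, Remark \ref{r:limit} applies to them. Cover $M$ by countably many such balls and take a diagonal subsequence. Then $F_j$ converges in $L^2_{loc}$, and almost everywhere, to a holomorphic $F$ on $M$ with $F-\tilde f\in L^2_{loc}(H)$. By Proposition \ref{p:lift}(a), $F|_Y=f$. Fatou's lemma and \eqref{e:Fj} give \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{Step 1: a family of metrics.}
Fix $t_0>T$, an integer $k\ge1$ and $\epsilon\in(0,1)$. Put $\gamma=\sqrt{1-\epsilon^2}$ and $\beta=k\epsilon^2/2$. Let $A_+=\operatorname{diag}(0,-k)$. Let $A_-$ be the symmetric matrix with eigenvectors $(\gamma,-\epsilon)$ and $(\epsilon,\gamma)$ and corresponding eigenvalues $-\beta$ and $k$. In this orthonormal basis,
$$A_--A_+=k\begin{pmatrix}\epsilon^2/2&-\epsilon\gamma\\-\epsilon\gamma&1+\gamma^2\end{pmatrix}\ge0 .$$
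Write $t=-\log|z|^2$ and $r=e^{-t_0/2}$. For a section $F=(F_1,F_2)$ of $\C\times\C^2$, put $F^\sharp=(F_1,(r/z)^kF_2)$ and
$$|F|_h^2=\langle e^{(t-t_0)A_\pm}F^\sharp,F^\sharp\rangle\qquad\text{for }\pm(t-t_0)\ge0 .$$
This metric is the standard one on $\{|z|\le r\}$, and it is continuous on $\C$.

Let $\xi$ be a local holomorphic section of the dual bundle, written for $z\ne0$ in the frame dual to that of $F^\sharp$. Its squared norm $\langle e^{-(t-t_0)A_\pm}\xi,\xi\rangle$ is subharmonic off the circle $|z|=r$. Across that circle, its derivative in $t$ jumps by $\langle(A_--A_+)\xi,\xi\rangle\ge0$. So the squared norm is subharmonic everywhere. Convolving $h^*$ with radial kernels and taking duals, we see that $h$ is an increasing limit of smooth Griffiths semi-positive metrics. In dimension one these are Nakano semi-positive, so $(1)$ holds. Conditions $(2)$ and $(3)$ are trivial.

\textbf{Step 2: the norms of extensions.}
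Let $f$ have components $(\zeta,0)\in\C^N\oplus\C^N$ at $Y=\{0\}$. We omit a factor $2\pi$ common to both sides of \eqref{e:main}, so the right side is $\langle P'(\infty)\zeta,\zeta\rangle$. If $F$ extends $f$, the constant Laurent coefficient of $F^\sharp$ is $(\zeta,y)$ for some $y\in\C^N$. Different powers of $z$ are orthogonal on each circle. Writing $|y|^2_B=\langle By,y\rangle$, we find that the left side of \eqref{e:main} is at least
\begin{equation}\label{e:model}
\begin{split}
&\int_{t_0}^{+\infty}\big(|\zeta|^2_{P''}+e^{-k(t-t_0)}|y|^2_{P''}\big)dt\\
&\quad+\int_T^{t_0}\big(e^{\beta(t_0-t)}|\gamma\zeta-\epsilon y|^2_{P''}+e^{-k(t_0-t)}|\epsilon\zeta+\gamma y|^2_{P''}\big)dt .
\end{split}
\end{equation}

\textbf{Step 3: choice of the parameters.}
Choose $t_0$ and $\zeta$ such that $\langle(P-P'(P'')^{-1}P')\zeta,\zeta\rangle>0$ at $t_0$. Put
$$B_+=\int_{t_0}^{+\infty}e^{-k(t-t_0)}P''dt,\qquad B_-=\int_T^{t_0}e^{-k(t_0-t)}P''dt .$$
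From now on $P,P',P''$ are evaluated at $t_0$. We use $e^{\beta(t_0-t)}\ge1+\beta(t_0-t)$ and the vanishing of the gain and its derivative at $T$. They show that \eqref{e:model} exceeds $\langle P'(\infty)\zeta,\zeta\rangle$ by at least
$$Q(y)=|y|^2_{B_+}+|\epsilon\zeta+\gamma y|^2_{B_-}+|\gamma\zeta-\epsilon y|^2_{P'+\beta P}-|\zeta|^2_{P'} .$$
Fix $k$ and let $\epsilon\to0$. The quadratic part of $Q$ is at least $B_+$, and its linear part is $O(\epsilon)$. So its minimum is attained at $y=\epsilon k\eta$ with $\eta\in\C^N$ bounded, and
$$\frac{\min Q}{k\epsilon^2}\longrightarrow\min_\eta\Big(|\eta|^2_{kB_+}+|\eta+k^{-1}\zeta|^2_{kB_-}-2\re\langle P'\zeta,\eta\rangle+\tfrac12|\zeta|_P^2-k^{-1}|\zeta|^2_{P'}\Big).$$
As $k\to+\infty$ we have $kB_\pm\to P''$. The right side therefore tends to
$$\min_\eta\Big(2|\eta|^2_{P''}-2\re\langle P'\zeta,\eta\rangle+\tfrac12|\zeta|^2_P\Big)=\tfrac12\big\langle(P-P'(P'')^{-1}P')\zeta,\zeta\big\rangle>0 .$$
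Hence $\min Q>0$ if $k$ is large and then $\epsilon$ is small.
\end{proof}

\section{Proofs of Theorem \ref{simul}, Corollary \ref{identity} and Corollary \ref{family}}

\begin{proof}[Proof of Theorem \ref{simul}]
(a) Normalize the gains by $P'(\infty)=1$. By Theorem \ref{main}, $\|f\|_\psi=0$ forces $f=0$. So $\cH$ is an inner product space by Proposition \ref{p:lift}.

First take finitely many $P_1,\dots,P_l\in\cF$ and an orthonormal system $f=(f_1,\dots,f_N)$ in $\cH$. For positive definite $N\times N$ matrices $Z_i$, the function $P=\sum_iP_iZ_i$ is a gain of size $N$. By \eqref{e:comp} and the inequality $(P'-\sigma P'')(P'')^{-1}(P'-\sigma P'')\ge0$,
$$P\le2\sigma P'-\sigma^2P''\le P'(P'')^{-1}P' .$$
So $P$ is admissible. Since $s_P\ge\min_is_{P_i}$, condition $(3)$ holds for $P$. Theorem \ref{main} gives an extension $F$ of $f$ with
\begin{equation}\label{e:Z}
\mathcal L(F,Z):=\sum_i\int_MP_i''(-\psi)\langle Z_iF,F\rangle_H\le\sum_i\tr Z_i .
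\end{equation}

Let $\mathcal A$ be the affine space of extensions of $f$ which are square integrable for all $l$ gains. It is nonempty by \eqref{e:Z}. Let $\mathcal Z$ be the compact convex set of tuples of semi-positive matrices with $\sum_i\tr Z_i=1$. Adding small multiples of the identity to the $Z_i$ in \eqref{e:Z}, we get $\inf_{F\in\mathcal A}\mathcal L(F,Z)\le1$ for every $Z\in\mathcal Z$. The function $\mathcal L$ is convex in $F$, and affine and continuous in $Z$. The minimax theorem \cite{Fan} therefore gives
$$\inf_{F\in\mathcal A}\max_{Z\in\mathcal Z}\mathcal L(F,Z)\le1 .$$
Consider the tuples in which one $Z_i$ is a projection of rank one and the others vanish. We find, for each $\epsilon>0$, an $F\in\mathcal A$ with
$$\int_MP_i''(-\psi)\Big|\sum_k\zeta_kF_k\Big|_H^2\le(1+\epsilon)|\zeta|^2\qquad(\zeta\in\C^N,\ 1\le i\le l).$$
Thus $f_k\mapsto F_k$ defines a linear extension map on the span of the $f_k$ which satisfies the $l$ estimates up to the factor $1+\epsilon$.

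Now fix $P_1\in\cF$. For $f\in\cH$, let $X_f$ be the set of extensions $F$ with $\int_MP_1''(-\psi)|F|_H^2\le2\|f\|_\psi^2$. It is nonempty, and it is compact by Remark \ref{r:limit}. In the compact space $\prod_fX_f$, each linearity relation defines a closed set. So does each estimate \eqref{e:simul} weakened by a factor $1+\epsilon$. We have shown that any finitely many of these sets have a common point. A point common to all of them is the required map $\cT$.

(b) For some $t$, the sets $I_P=\{\sigma\in\mathbb R:q_P(\sigma)\le0\}$ have no common point, where $q_P(\sigma)=P(t)-2\sigma P'(t)+\sigma^2P''(t)$. Each $I_P$ is empty or a compact interval. So $I_{P_1}\cap I_{P_2}=\emptyset$ for some $P_1,P_2\in\cF$, and $\max\{q_{P_1},q_{P_2}\}$ has a positive minimum.

Both polynomials are convex. By the minimax theorem, some convex combination $P$ of $P_1$ and $P_2$ has $q_P>0$ on $\mathbb R$. This $P$ is not admissible. An extension satisfying the estimates for $P_1$ and $P_2$ would satisfy the estimate for $P$. For the data of Theorem \ref{sharp} this is impossible.

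(c) Take $T=0$ and the metric in the proof of Theorem \ref{sharp}, with $k=N=\zeta=1$ and $t_0>1$. The gains with $P_1''=e^{-t}$ and $P_2''=\frac12e^{-|t-t_0|}$ given by Lemma \ref{l:logconc} are admissible, and $P_i'(\infty)\le1$. Suppose that an extension satisfies both estimates with the factor $R$. Then \eqref{e:model} gives
$$\tfrac14|y|^2\le R,\qquad(1-e^{-1})e^{\beta(t_0-1)}|\gamma-\epsilon y|^2\le R .$$
Choose $\epsilon$ with $\gamma-2\epsilon\sqrt R\ge\frac12$. For large $t_0$ the two inequalities contradict each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{identity}]
A holomorphic extension $F$ can serve as $\hat f$ in Definition \ref{d:norm}, and $x(t)/t\to1$. So the left side of \eqref{e:id} is at least $\|f\|_\psi^2$.

For $b>T$, let $P_b$ be the $C^1$ function which equals $\frac12(x^2+\delta^{-2})$ on $[T,b]$ and is affine on $[b,+\infty)$. The ratio $P_b/P_b'$ equals $s_0(t)$ for $t\le b$ and $s_0(b)+t-b$ for $t\ge b$. Since $s_0\le x$ and $s_0'\le\frac12$, the function $P=P_b$ satisfies, for $t\ne b$,
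\begin{equation}\label{e:dec}
s_0P'\le P\le xP',\qquad xP''\le P' .
\end{equation}
If $w=ce^{-t}$ is continuous, positive, decreasing and integrable on $[T,+\infty)$, the gain \eqref{e:c} equals $\int P_b\,d(-w)(b)$. So it also satisfies \eqref{e:dec}. Consequently $s_P\ge s_0$, and
$$P-2xP'+x^2P''=(P-xP')+x(xP''-P')\le0 .$$
These gains thus form a compatible family for which $(3)$ holds. Let $\cT$ be given by Theorem \ref{simul}(a). Take $w(y)=\min\{1,e^{k(t-y)}\}$ in \eqref{e:simul} and let $k\to+\infty$. We obtain $\int_{\{\psi>-t\}}|\cT f|^2_H\le x(t)\|f\|_\psi^2$ for every $t>T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
Apply Corollary \ref{identity} with $\psi=m\log|q|^2$, $\varphi=0$, $\theta=0$, $T=0$, $\delta=+\infty$ and $t=\log r^{-2m}$. Near $Y$ the components of $q$ are part of a coordinate system, and
$$\int_{\{r<|z|<1\}}\frac{\sqrt{-1}^{\,m^2}dz\wedge d\bar z}{|z|^{2m}}=\frac{(2\pi)^m}{m!}\,t\qquad\text{in }\C^m .$$
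Hence $\|u\wedge dq_1\wedge\dots\wedge dq_m\|^2_\psi=\frac{(2\pi)^m}{m!}\int_Y\{u,u\}_h$.
\end{proof}

\end{document}
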